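\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\bin}{\{0,1\}}
\newcommand{\ang}[1]{\langle#1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof for nondegenerate hyperplane covers of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauermann and Xu proved that a collection of hyperplanes in $\R^n$ has at least $n/2$ members if, at each vertex of $\bin^n$, each variable occurs in the equation of some member through that vertex. We give a short self-contained proof, which replaces their construction of a subcube and their use of the Alon--F\"uredi theorem by a single orthogonality computation.

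The proof only needs adjacent vertices to lie on different sets of hyperplanes, and under this weaker hypothesis the bound $\lceil n/2\rceil$ is exact for every $n$. As an application, we gain a factor of two in the lower bound of Sauermann and Xu for slicing the edges of the hypercube by hyperplanes with bounded integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of the hypercube $\bin^n$ is a collection of affine hyperplanes in $\R^n$ whose union contains all $2^n$ vertices. Two opposite facets already give a cover, so questions about the size of covers only become interesting once the hyperplanes are required to involve many variables.

A classical requirement of this kind is that each hyperplane be \emph{skew}, meaning that its normal vector has no zero entry (see the survey of Saks~\cite{Saks}). Linial and Radhakrishnan~\cite{LR} showed that a non-zero function on the hypercube whose support lies in a skew hyperplane has degree at least $n/2$. Sauermann and Xu~\cite{SXessential} and, independently, Ivanisvili, Klein, and Vershynin~\cite{IKV} deduced from their work that a cover by skew hyperplanes has at least $n/2$ members. Sauermann and Xu~\cite{SX} later extended this bound to the following larger class of \emph{nondegenerate} covers.

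\begin{theorem}[\cite{SX}]\label{thm:main}
Suppose that a collection $\cH$ of hyperplanes in $\R^n$ contains, for each vertex $v\in\bin^n$ and each $i\in\{1,\dots,n\}$, a hyperplane through $v$ whose normal vector has a non-zero $i$-th entry. Then $|\cH|\ge n/2$.
\end{theorem}

The proof in~\cite{SX}, which is the only earlier one we know of, starts from a vertex lying on as few hyperplanes as possible. It partitions the coordinates according to the supports of the normal vectors at this vertex, and selects at least half of each part according to signs. It then shows that the remaining hyperplanes cover all but one vertex of the resulting subcube, and applies the theorem of Alon and F\"uredi~\cite{AF}.

In this note we show that everything after the choice of the vertex can be replaced by one computation. The product of the equations of the hyperplanes missing that vertex vanishes at an endpoint of every edge, and this alone forces its degree to be at least $n/2$. The argument quotes no outside result and never examines the supports or signs of the normal vectors. For this reason it proves a stronger statement.

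\begin{theorem}\label{thm:edges}
Suppose that a collection $\cH$ of hyperplanes in $\R^n$ contains, for each edge of the hypercube $\bin^n$, a hyperplane passing through exactly one endpoint of that edge. Then $|\cH|\ge n/2$.
\end{theorem}

Theorem~\ref{thm:edges} implies Theorem~\ref{thm:main}: if two vertices $u$ and $v$ differ only in the $i$-th coordinate, then a hyperplane through $v$ whose normal vector has a non-zero $i$-th entry misses $u$. The hypothesis of Theorem~\ref{thm:edges} does not even require $\cH$ to be a cover. It is satisfied by the $\lceil n/2\rceil$ hyperplanes $x_1+\dots+x_n=t$ with $t$ odd and $1\le t\le n$, so Theorem~\ref{thm:edges} is best possible for every $n$. (This example says nothing about the optimal constant in Theorem~\ref{thm:main}.)

Covering is closely connected with slicing. A hyperplane \emph{slices} an edge if the two endpoints lie strictly on opposite sides of it, and it is conjectured that $\Omega(n)$ hyperplanes are needed to slice all edges of the hypercube. We refer to Xie~\cite{Xie} and to Soiffer et al.~\cite{Soiffer} for recent lower and upper bounds, respectively. For normal vectors in $\{-1,1\}^n$, a lower bound of $n/2$ follows from work of Alon, Bergmann, Coppersmith, and Odlyzko~\cite{ABCO} (see~\cite[Proposition~3.75]{Saks}). For normal vectors in $\{-C,\dots,C\}^n$, Sauermann and Xu~\cite{SX} derived the lower bound $n/(4C)$ from Theorem~\ref{thm:main}. Using Theorem~\ref{thm:edges} in their reduction doubles this bound.

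\begin{corollary}\label{cor:slicing}
Let $C\ge 1$ be an integer. If a collection $\cH$ of hyperplanes with normal vectors in $\{-C,\dots,C\}^n$ slices all edges of the $n$-dimensional hypercube, then $|\cH|\ge n/(2C)$.
\end{corollary}

In particular, the bound $n/2$ for coefficients in $\{-1,1\}$ remains valid when zero coefficients are allowed.

\medskip

\noindent\emph{Notation.} We write $u\sim v$ if the vertices $u$ and $v$ differ in exactly one coordinate. For a vertex $v$, let $\cH_v$ be the set of hyperplanes in $\cH$ that contain $v$. For $S\subseteq\{1,\dots,n\}$, let $\chi_S(x)=\prod_{i\in S}x_i$.

\section{Proofs}

We begin with Theorem~\ref{thm:edges}, and hence Theorem~\ref{thm:main}. The choice of the vertex $w$ below is taken from Sauermann and Xu~\cite{SX}, and multiplying hyperplane equations is the usual first step of the polynomial method, as in~\cite{AF,LR}. The Fourier expansion of such a product also appears in~\cite{IKV}, where the top-degree coefficients are analyzed by induction. The identity that we use instead is the standard Fourier formula for total influence~\cite[Section~2.3]{OD}, written in terms of the adjacency operator of the hypercube. Evaluating the adjacency form on a function supported on an independent set is likewise a familiar device, used in Cvetkovi\'c's inertia bound (see~\cite[Section~3.5]{BH}). Our contribution is the observation~\eqref{eq:independent}, which makes these tools applicable.

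\begin{proof}[Proof of Theorem~\ref{thm:edges}]
We may assume that $\cH$ is finite. The hypothesis says that $\cH_u\ne\cH_v$ whenever $u\sim v$. This is preserved by the affine change of coordinates $x_i\mapsto 2x_i-1$, so we may take the hypercube to be $\{-1,1\}^n$.

Choose a vertex $w$ for which $|\cH_w|$ is smallest. Let $\ell_1(x)=0,\dots,\ell_k(x)=0$ be affine equations of the $k$ hyperplanes in $\cH\setminus\cH_w$, and put $P=\ell_1\cdots\ell_k$ (with $P=1$ if $k=0$). Then $P(w)\ne0$. Any vertex $v$ with $P(v)\ne 0$ satisfies $\cH_v\subseteq\cH_w$, and so $\cH_v=\cH_w$ by the choice of $w$. Two such vertices cannot be adjacent, that is,
\begin{equation}\label{eq:independent}
P(u)P(v)=0\qquad\text{whenever } u\sim v.
\end{equation}

Expanding $P$ and using $x_i^2=1$, we can write $P=\sum_{|S|\le k}c_S\chi_S$ on $\{-1,1\}^n$, with real coefficients $c_S$ that are not all zero. Flipping the $i$-th coordinate negates $\chi_S$ if $i\in S$ and preserves it otherwise. Hence $\sum_{u\sim v}\chi_S(u)=(n-2|S|)\chi_S(v)$ for each vertex $v$, and the functions $\chi_S$ are orthonormal with respect to the uniform measure (for $S\ne T$, flipping a coordinate in $S\triangle T$ negates $\chi_S\chi_T$). Together with~\eqref{eq:independent}, these two facts give
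\[
0=2^{-n}\sum_{v\in\{-1,1\}^n}P(v)\sum_{u\sim v}P(u)=\sum_{|S|\le k}(n-2|S|)\,c_S^2\ \ge\ (n-2k)\sum_{|S|\le k}c_S^2 .
\]
The last sum is positive, so $|\cH|\ge k\ge n/2$.
\end{proof}

\begin{remark}
Since $|\cH|=k+|\cH_w|$, the proof shows that $|\cH|\ge n/2+\min_v|\cH_v|$. For $n\ge1$, the collection in Theorem~\ref{thm:main} covers every vertex, so we also recover the refinement $|\cH|\ge n/2+1$ noted in~\cite{SX}.
\end{remark}

It remains to prove Corollary~\ref{cor:slicing}. We follow the reduction in~\cite{SX}, except that we now only need to pass through one endpoint of each edge.

\begin{proof}[Proof of Corollary~\ref{cor:slicing}]
Write each member of $\cH$ as $\ang{a,x}=b$ with $a\in\{-C,\dots,C\}^n$, and replace it by the $C$ hyperplanes $\ang{a,x}=t$, where $t$ runs over the integers in $[b-C,b)$. This produces a collection $\cH'$ with $|\cH'|\le C|\cH|$.

Consider any edge of $\bin^n$, and a hyperplane $\ang{a,x}=b$ in $\cH$ that slices it. Name the endpoints $u$ and $v$ so that $\ang{a,u}<b<\ang{a,v}$. As $u\sim v$, we have $\ang{a,v}-\ang{a,u}\le C$, so the integer $t=\ang{a,u}$ lies in $[b-C,b)$. The hyperplane $\ang{a,x}=t$ therefore belongs to $\cH'$, and it contains $u$ but not $v$. Theorem~\ref{thm:edges} now gives $C|\cH|\ge|\cH'|\ge n/2$.
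\end{proof}

\end{document}
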